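# A short proof of half-integral rounding for the bidirected cut relaxation of Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrka, Grandoni and Traub proved that a half-integral solution of the bidirected cut relaxation for Steiner Forest can be rounded in polynomial time, losing a factor of at most 16/9. Alimi improved the factor to 8/5. Both proofs use splitting-off, submodular function minimization and the spanning tree polytope. We give a short, self-contained proof of the factor 8/5 that uses none of these. It consists of a counting argument and a two-case induction that contracts one edge at a time.

## 1. Introduction

An instance of Steiner Forest consists of an undirected graph $G=(V,E)$, costs $c\ge 0$ on the edges, and a list $\mathcal P$ of pairs of distinct vertices. The task is to find a cheapest forest that connects the two vertices of every pair. A *terminal* is a vertex that lies in some pair, and $(V,\mathcal P)$ is the *demand graph*.

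Replace each edge by two opposite arcs of the same cost, and let $\delta^+(U)$ be the set of arcs leaving $U$. The relaxation **Forest-BCR** minimizes $c(x)=\sum_{r\in V}\sum_a c(a)\,x^r_a$ over $x,z\ge0$ subject to

$$
\sum_{r\in V}z^r_P=1\quad(P\in\mathcal P),
$$

$$
\sum_{a\in\delta^+(U)}x^r_a\ \ge\ z^r_P\quad(r\in V,\ P\in\mathcal P,\ U\subseteq V\setminus\{r\},\ U\cap P\neq\emptyset).
$$

A solution is *half-integral* if all its coordinates are integer multiples of $1/2$.

**Theorem 1.** *Given a half-integral solution $(x,z)$ of Forest-BCR, one can compute in polynomial time a Steiner forest of cost at most $\frac85\,c(x)$, and hence at most $\frac{16}9\,c(x)$.*

### Previous work

The factor $16/9$ is the main theorem of Byrka, Grandoni and Traub [4, Theorem 1.1]. Their algorithm passes to the metric closure and normalizes the LP solution by rerouting and splitting-off. It then finds a densest vertex set, buys a minimum spanning tree on that set, contracts it, and recurses.

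Alimi [1] obtained $8/5$, the best factor I know of. He keeps this algorithm and its supporting lemmas, and replaces the lower bound on the density by a stronger one based on cycle rank.

### What is new

The constant $8/5$ is Alimi's. The contribution here is a simpler proof and algorithm, which replace each main part of the earlier proofs.

| In [4] and [1] | Here |
|---|---|
| Normalization: metric closure, moving roots by reversing flows, splitting-off with minimum-cut tests, and passing to a minimal solution | Contract one edge at a nonterminal of degree one or two |
| A densest set, found by submodular minimization and paid for using the spanning tree polytope | Contract a cheapest edge and subtract its cost from all edges |
| The structure of degree-two vertices in normalized solutions: case analysis and token distribution in [4]; witness paths, signatures and the split-root graph in [1] | One inequality (Lemma 2), valid for every half-integral solution |

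The whole proof is in Sections 2–4. It uses only elementary facts about forests, and does not need even the max-flow min-cut theorem. The algorithm never looks at $z$, the roots or the arc directions. As a by-product, Section 5 obtains the factor $3/2$ when the demand graph has at most three nontrivial components.

### Borrowed ideas

The multigraph of half-units and the observation that terminals have degree at least two in it come from [4]. The idea of finding cycles from the two ways a pair can be assigned to roots, and balancing them against a degree count, is in [1]. Lemma 2 is a version of Alimi's cycle-rank inequality that needs no normalization and no assumption on degrees. Subtracting a uniform cost is the local ratio technique of Bar-Yehuda and Even [3]; see also [2]. Removing nonterminals of degree one or two is a standard reduction for Steiner problems.

## 2. Networks

We first restate the hypothesis in a form that is preserved by contraction.

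A *network* $N$ consists of

- a loopless directed multigraph $(V,A)$ whose arcs have colours in $\{1,\dots,k\}$;
- roots $r_1,\dots,r_k\in V$, not necessarily distinct;
- a list $\mathcal P$ of pairs, each with integers $d_1(P),\dots,d_k(P)\ge0$ that sum to $2$.

We require the cut condition

> **(C)** If $U\subseteq V\setminus\{r_i\}$ meets the pair $P$, then at least $d_i(P)$ arcs of colour $i$ leave $U$.

Degrees, cycles, forests and connectivity always refer to the underlying undirected multigraph. A forest $F\subseteq A$ is *feasible* if it connects the two vertices of every pair.

**From the LP to a network.** Given a half-integral solution $(x,z)$, write $V=\{r_1,\dots,r_k\}$ and put $d_i(P)=2z^{r_i}_P$. For each arc $a$ and each $i$, take $\min\{2,\,2x^{r_i}_a\}$ copies of $a$ with colour $i$ and cost $c(a)$. Condition (C) is the LP cut constraint multiplied by two. The cap of two copies does no harm because $d_i(P)\le2$.

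This network has polynomial size and satisfies $c(A)\le2c(x)$. A feasible forest in it is a Steiner forest of $G$ of the same cost. So it suffices to find a feasible forest of cost at most $\frac45c(A)$.

**Every terminal has degree at least two.** Let $v\in P$. Apply (C) to $U=\{v\}$ if $r_i\ne v$, and to $U=V\setminus\{v\}$ if $r_i=v$. In both cases, at least $d_i(P)$ arcs of colour $i$ are incident with $v$. Now sum over $i$.

**Contraction.** For an arc $e$, form $N/e$ by identifying the ends of $e$, deleting all loops, and deleting the pairs that become a single vertex. Parallel arcs and repeated pairs are kept. Colours, roots and the numbers $d_i(P)$ are inherited. Then $N/e$ is a network, because (C) for a set $U$ follows from (C) for its preimage in $N$. Also,

$$
\text{if $F'$ is a feasible forest of $N/e$, then $F'\cup\{e\}$ is a feasible forest of $N$.}\tag{1}
$$

## 3. Counting

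**Lemma 2.** *In any network, let $F\subseteq A$ be a forest and let $Q\subseteq\mathcal P$ be a forest of the demand graph. Then $|F|+|Q|\le|A|$.*

*Proof.* Scan the arcs in increasing order of colour. Accept an arc if it forms no cycle with the arcs already accepted, and reject it otherwise. The accepted arcs form a maximal forest, so there are at least $|F|$ of them. We show that at least $|Q|$ arcs are rejected.

For each colour $i$, define

$$
X_i=\{P\in Q: d_i(P)=2\},\qquad
Y_i=\{P\in Q: d_i(P)=d_j(P)=1\text{ for some }j<i\}.
$$

These sets partition $Q$. It therefore suffices to show that at least $|X_i|+|Y_i|$ arcs of colour $i$ are rejected.

Fix $i$. Let $S$ be the set of vertices, including $r_i$, that have a directed path of colour $i$ to $r_i$. Let $B$ be the set of arcs of colour $i$ with both ends in $S$. No arc of colour $i$ enters $S$. Hence, by (C) for $V\setminus S$, every pair with $d_i(P)>0$ lies inside $S$.

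*The set $B$ is large.* Every $v\in S\setminus\{r_i\}$ is the tail of at least one arc of $B$. If $v$ lies in a pair of $X_i$, it is the tail of at least two, by (C) for $(V\setminus S)\cup\{v\}$. Since $X_i$ is a forest, it covers at least $|X_i|$ vertices other than $r_i$. Thus

$$
|B|\ \ge\ |S|-1+|X_i|.
$$

*Few arcs of $B$ are accepted.* Both vertices of a pair in $Y_i$ reach $r_j$ in an earlier colour $j$. So they are already connected by accepted arcs when the scan of colour $i$ begins. Since $Y_i$ is a forest on $S$, at that moment $S$ meets at most $|S|-|Y_i|$ components of the accepted forest. This number never increases, never falls below one, and drops by one whenever an arc of $B$ is accepted. Thus at most

$$
|S|-1-|Y_i|
$$

arcs of $B$ are accepted.

Subtracting, at least $|X_i|+|Y_i|$ arcs of $B$ are rejected. ∎

**Corollary 3.** *If no nonterminal of a network has degree one or two, then every forest $F\subseteq A$ satisfies $|F|\le\frac45|A|$.*

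*Proof.* Let $n$ be the number of non-isolated vertices and $t$ the number of terminals. Terminals have degree at least two, and all other non-isolated vertices have degree at least three. So $3n\le 2|A|+t$. A maximal forest $Q$ of the demand graph covers every terminal, so $t\le2|Q|$. By Lemma 2,

$$
3|F|\ \le\ 3n\ \le\ 2|A|+2|Q|\ \le\ 4|A|-2|F|.\qquad∎
$$

## 4. Rounding

**Proposition 4.** *Every network with arc costs $c\ge0$ has a feasible forest $F$ with $c(F)\le\frac45c(A)$.*

*Proof.* We use induction on $|V|$. If there are no pairs, take $F=\emptyset$. Otherwise $A\neq\emptyset$, since terminals have degree at least two.

In each of the two cases below, we choose an arc $e$ and costs $c'\ge0$ on $A$ with $c'(e)=0$. Induction, applied to $N/e$ with costs $c'$, then gives a feasible forest $F'$ of $N/e$ with

$$
c'(F')\le\tfrac45\,c'(A).
$$

By (1), $F'\cup\{e\}$ is a feasible forest of $N$.

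**Case 1: some nonterminal $v$ has degree one or two.** Let $e$ be an arc at $v$, and put $c'(e)=0$. If there is a second arc $f$ at $v$, put $c'(f)=c(e)+c(f)$. Leave all other costs unchanged, so that $c'(A)\le c(A)$.

If $f$ exists and lies in $F'$, take $F=F'\cup\{e\}$. Otherwise $v$ is a nonterminal leaf of $F'\cup\{e\}$, so no pair needs $e$, and we take $F=F'$. Either way $F$ is a feasible forest, and

$$
c(F)=c'(F')\le\tfrac45\,c'(A)\le\tfrac45\,c(A).
$$

**Case 2: no nonterminal has degree one or two.** Let $e$ be a cheapest arc, and put $c'(a)=c(a)-c(e)$ for every $a\in A$. Take $F=F'\cup\{e\}$. By Corollary 3,

$$
c(F)=c'(F')+c(e)\,|F|\ \le\ \tfrac45\,c'(A)+\tfrac45\,c(e)\,|A|=\tfrac45\,c(A).\qquad∎
$$

*Proof of Theorem 1.* Apply Proposition 4 to the network built from $(x,z)$. This gives a Steiner forest of cost at most $\frac45c(A)\le\frac85c(x)$.

The induction is an algorithm. It makes at most $|V|-1$ contractions, and each level of the recursion takes $O(|V|+|A|+|\mathcal P|)$ operations. Colours, roots and the numbers $d_i(P)$ appear only in the analysis and need not be stored. If rational input costs are scaled to integers, all later costs are nonnegative integers whose sum never increases. So all numbers have polynomial length. ∎

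## 5. A by-product: few demand components

Call a component of the demand graph *nontrivial* if it has at least two vertices. Steiner Tree is the case of one nontrivial component.

**Theorem 5.** *If the demand graph has at most three nontrivial components, the same algorithm returns a Steiner forest of cost at most $\frac32\,c(x)$.*

*Proof.* Contraction cannot increase the number of nontrivial components, so the hypothesis holds throughout the recursion. Consider a network in Case 2, and let $n$, $t$ and $Q$ be as in the proof of Corollary 3. Now $t\le|Q|+3$. Since $A\ne\emptyset$, every forest $F\subseteq A$ has $|F|\le n-1$. By Lemma 2,

$$
3|F|\ \le\ 3n-3\ \le\ 2|A|+t-3\ \le\ 2|A|+|Q|\ \le\ 3|A|-|F|.
$$

Hence $|F|\le\frac34|A|$. The proof of Proposition 4 now applies with $\frac34$ in place of $\frac45$, and gives cost at most $\frac34c(A)\le\frac32c(x)$. ∎
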